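\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=28mm]{geometry}

\def\ma{\mathcal{A}}
\def\mb{\mathcal{B}}
\def\md{\mathcal{D}}
\def\me{\mathcal{E}}
\def\mf{\mathcal{F}}
\def\ml{\mathcal{L}}
\def\mt{\mathcal{T}}
\def\bs{\setminus}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\ve{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\bf The threshold for unions of stars among\\ $s$-star-complemented families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A family of $k$-subsets of an $n$-set is $s$-star-complemented if the members disjoint from any given member can be covered by $s$ points. Huang, settling and extending a conjecture of Frankl, showed that the largest such families are the unions of $s+1$ full stars when $n\geq (s+2)k$. We prove that the threshold for this conclusion is $n=s+\Theta(k\min\{\sqrt{s},k\})$ for all $k\geq3$ and $s\geq1$. The threshold is asymptotic to $0.5265\ldots\cdot k\sqrt{s}$ when $s\to\infty$ and $s=o(k^2)$, and it equals $s+(1+o(1))k^2/(2\ln 2)$ when $k\to\infty$ and $s\geq k^2/(2\ln2)$. We also estimate the maximum size for every $n\geq 2k+s$.
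\end{abstract}

\section{Introduction}

Throughout, $n$, $k$ and $s$ are integers with $k\geq3$, $s\geq0$ and $n\geq 2k+s$. Put $[n]=\{1,2,\ldots,n\}$, and let $\binom{X}{k}$ stand for the collection of $k$-subsets of a set $X$. A \textit{cover} of a family is a set meeting all of its members. The \textit{full star} with center $x\in[n]$ is $\{F\in\binom{[n]}{k}:x\in F\}$. In a union of full stars, the centers are always distinct.

A family $\mf\subseteq\binom{[n]}{k}$ is \textit{$s$-star-complemented} if, for each $F\in\mf$, the family $\{G\in\mf:G\cap F=\emptyset\}$ has a cover of size at most $s$. For $s=0$ these are the intersecting families, and for $n>2k$ the largest of them are the full stars \cite{EKR,HM}. The condition holds for the almost intersecting families of Gerbner et al.\ \cite{GLPPS}, in which each member is disjoint from at most $s$ others. It also holds for a union of $s+1$ full stars, which has $\binom nk-\binom{n-s-1}{k}$ members.

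An $s$-star-complemented family has no $s+2$ pairwise disjoint members. Hence Frankl's theorem \cite{Frankl} on the Erd\H{o}s matching conjecture \cite{Erdos} shows that unions of stars are optimal for $n\geq(2s+3)k-s-1$. Frankl introduced the case $s=1$ and conjectured that $n\geq 3k$ is enough there (see \cite{Huang}). Huang \cite{Huang} confirmed this under the weaker assumption $(n-k)(n-k-1)\geq2k^2$, defined the notion for general $s$, and obtained the following result.

\begin{thm}\label{huang}\textnormal{(\cite[Theorem 1.1]{Huang})}
Let $k\geq3$, $s\geq1$ and $n\geq(s+2)k$. If $\mf\subseteq\binom{[n]}{k}$ is $s$-star-complemented, then $|\mf|\leq\binom nk-\binom{n-s-1}{k}$, with equality if and only if $\mf$ is a union of $s+1$ full stars.
\end{thm}

Huang also proved this conclusion for shifted families whenever $n\geq2k+s$, and showed that it fails for general families at $n=2k+s$. This leaves the problem of locating the threshold between $2k+s$ and $(s+2)k$. Let $n_0(k,s)$ be the least integer $n_0\geq2k+s$ such that the conclusion of Theorem \ref{huang} holds for all $n\geq n_0$. Our first result determines the order of $n_0(k,s)-s$ for all parameters.

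\begin{thm}\label{main1}
There are absolute constants $C_1,C_2>0$ such that, for all $k\geq3$ and $s\geq1$,
$$C_1k\min\{\sqrt s,k\}\leq n_0(k,s)-s\leq C_2k\min\{\sqrt s,k\}.$$
\end{thm}

Our second result gives the leading constant on both sides of the transition at $s=\Theta(k^2)$. Set
$$h(z)=1-z+z\ln z\quad(0\leq z\leq1),\qquad h(z)=0\quad(1\leq z\leq\infty).$$
Let $z_0=0.3045\ldots$ be the solution of $h(z)=1/3$, and write
$$\lambda_0=\frac{\ln3}{z_0},\qquad c_0=\frac1{\sqrt{\lambda_0}}=0.5265\ldots.$$

\begin{thm}\label{main2}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item If $s\to\infty$ and $s=o(k^2)$, then $n_0(k,s)=s+(c_0+o(1))k\sqrt s$.
\item If $k\to\infty$ and $s\geq\frac{k^2}{2\ln2}$, then $n_0(k,s)=s+\left(\frac1{2\ln2}+o(1)\right)k^2$.
\end{enumerate}
\end{thm}

The families which overtake the unions of stars are built from three pairwise disjoint covers in (i), and from two covers with disjoint complements in (ii). We do not determine the leading constant when $s$ is bounded, or when $s/k^2$ has a limit strictly between $0$ and $1/(2\ln2)$.

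Our last result also applies below the threshold. It estimates the proportion of $k$-sets which a largest family omits.

\begin{thm}\label{main3}
Let $k\geq3$, $s\geq1$ and $n\geq2k+s$, and put $\theta=\binom{n-k-s}{k}/\binom{n-k}{k}$. If $\mf\subseteq\binom{[n]}{k}$ is a largest $s$-star-complemented family, then
$$\frac{\theta}{1+\theta}\leq1-\frac{|\mf|}{\binom nk}\leq(k+2)\,\theta\ln\frac e\theta.$$
\end{thm}

The lower bound in Theorem \ref{main3} is a double count from \cite[proof of Lemma 2.9]{Huang}. The upper bound is new.

Section \ref{pre} contains two entropy estimates for random pairs of disjoint sets. Sections \ref{sec1}, \ref{sec2} and \ref{sec3} contain the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}. A numerical inequality for $h$ is postponed to Section \ref{ineq}.

\section{Preliminaries}\label{pre}

We use the following notation in the whole paper:
$$m=n-s,\qquad p=\frac km,\qquad \delta=\frac{\binom mk}{\binom nk},\qquad\theta=\frac{\binom{m-k}{k}}{\binom{n-k}{k}}.$$
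The \textit{density} of $\ma\subseteq\binom{[n]}{k}$ is $\mu(\ma)=|\ma|/\binom nk$.

Let $\mf$ be $s$-star-complemented, and write $\md=\binom{[n]}{k}\bs\mf$. For each $F\in\mf$, fix an $s$-set $C_F\subseteq[n]\bs F$ covering the members disjoint from $F$, and put $J_F=[n]\bs(F\cup C_F)$. Then
\begin{equation}\label{clique}
|J_F|=m-k\quad\textnormal{and}\quad\binom{J_F}{k}\subseteq\md.
\end{equation}
For a union of $s+1$ full stars, $|\md|=\binom{m-1}{k}=(1-p)\binom mk$.

Let $F$ be a uniformly random $k$-subset of a set $V$. Maclaurin's inequality states that $\E\prod_{x\in F}b(x)\leq(\frac1{|V|}\sum_{x\in V}b(x))^k$ for each nonnegative function $b$. In particular, for $K\subseteq V$ and real $t$,
\begin{equation}\label{mgf}
\E\,e^{t|F\cap K|}\leq\exp\left((e^t-1)k|K|/|V|\right).
\end{equation}

We also need Lov\'asz's form of the Kruskal-Katona theorem.

\begin{thm}\label{kk}\textnormal{(\cite[Problem 13.31]{Lovasz})}
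If a family consists of $\binom zk$ sets of size $k$, where $z\geq k$ is real, then at least $\binom z{k-1}$ sets of size $k-1$ are contained in its members.
\end{thm}

Entropy $H$ and mutual information $I$ are taken with natural logarithms. Recall Gibbs' inequality: $H(X)+\E\ln g(X)\leq\ln\sum_xg(x)$ for each nonnegative function $g$. Put $\psi(a)=a\ln a-a+1$ for $a\geq0$.

The next two lemmas share the following setting. Let $(F,D)$ be a random pair of disjoint $k$-subsets of $[n]$ with an arbitrary distribution. Write $\Delta(F)=\ln\binom nk-H(F)$, and define $\Delta(D)$ in the same way. List the points of $F$ in uniformly random order as $f_1,\ldots,f_k$. For $i\in[k]$, put $f_{<i}=(f_1,\ldots,f_{i-1})$, $V_i=[n]\bs\{f_1,\ldots,f_{i-1}\}$ and $n_i=|V_i|=n-i+1$. Define
$$u_i(x)=\P(f_i=x\mid f_{<i}),\qquad v_i(x)=\P(x\in D\mid f_{<i}),\qquad\gamma_i=\E\sum_{x\in V_i}u_i(x)v_i(x).$$
Let $\langle\cdot\rangle$ denote the average over $V_i$, and set $\kappa_i=\E\langle\psi(n_iu_i)\rangle=\ln n_i-H(f_i\mid f_{<i})$. Then
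\begin{equation}\label{chain}
\sum_{i=1}^k\kappa_i=\Delta(F)\qquad\textnormal{and}\qquad I(F;D)\geq-\sum_{i=1}^k\ln(1-\gamma_i).
\end{equation}
The equality is the chain rule. For the inequality, note that $I(F;D)=\sum_iI(f_i;D\mid f_{<i})$. Given $f_{<i}$, the event $f_i\notin D$ is certain, while it has probability $1-\sum_xu_i(x)v_i(x)$ under the product of the two marginal distributions. Hence $I(f_i;D\mid f_{<i})\geq-\E\ln(1-\sum_xu_i(x)v_i(x))$, and Jensen's inequality gives (\ref{chain}).

The first lemma is a hypercontractive inequality for the Kneser graph. The passage from entropy to norms in its proof is a standard duality; see \cite{CC}.

\begin{lem}\label{hyper}
Suppose $m>2k$. Let $D$ be uniform in $\binom{[n]}{k}$, and given $D$, let $F$ and $F'$ be independent and uniform in $\binom{[n]\bs D}{k}$. Then for $\ma,\mb\subseteq\binom{[n]}{k}$,
$$\P(F\in\ma,\ D\in\mb)\leq\left(\mu(\ma)\mu(\mb)\right)^{1-2p},\qquad\P(F,F'\in\ma)\leq\mu(\ma)^{2-4p}.$$
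\end{lem}

\begin{proof}
Put $r=n/(n-2k)$. We first consider an arbitrary random pair $(F,D)$ of disjoint $k$-sets, and show that
\begin{equation}\label{ent}
\Delta(F)+\Delta(D)\leq r\Lambda,\qquad\textnormal{where }\Lambda=\ln\left(\tbinom nk\tbinom{n-k}{k}\right)-H(F,D).
\end{equation}

For $a,b\geq0$ we have $(a-1)(1-b)\leq\psi(a)+\psi(b)$. To see this, we may assume $b\leq1\leq a$. With $t=1-b$, Young's inequality gives $(a-1)t\leq\psi(a)+e^t-1-t$, and $e^t-1-t\leq\sum_{j\geq2}\frac{t^j}{j(j-1)}=\psi(b)$.

Fix $i$, and put $a=n_iu_i$ and $b=n_iv_i/k$, so that $\langle a\rangle=\langle b\rangle=1$. By the inequalities of Gibbs and Maclaurin,
$$k\,\E\langle\psi(b)\rangle=\E\ln\prod_{x\in D}b(x)\leq\ln\binom{n_i}{k}-H(D\mid f_{<i})\leq\Lambda.$$
The last step follows from the chain rule, exposing first $f_{<i}$, then $D$, and then $f_i,\ldots,f_k$. Therefore
$$\gamma_i=\frac k{n_i}\left(1+\E\langle(a-1)(b-1)\rangle\right)\geq\frac k{n_i}\left(1-\kappa_i-\frac\Lambda k\right).$$
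Bound the convex function $-\ln(1-\gamma)$ from below by its tangent at $k/n_i$. From (\ref{chain}), we get
$$I(F;D)\geq\ln\frac{\binom nk}{\binom{n-k}k}-\frac k{n-2k}\left(\Delta(F)+\Lambda\right).$$
Since $\Delta(F)\leq\Lambda$ and $\Delta(F)+\Delta(D)=\Lambda+\ln\left(\binom nk/\binom{n-k}k\right)-I(F;D)$, this proves (\ref{ent}).

Return to the uniform pair $(F,D)$, and let $f,g$ be nonnegative functions with $Z=\E f(F)g(D)>0$. Apply (\ref{ent}) to the pair $(F^*,D^*)$ whose distribution on disjoint pairs is proportional to $f(F)g(D)$. For this pair $\Lambda=\E\ln f(F^*)+\E\ln g(D^*)-\ln Z$. Gibbs' inequality now yields
$$\ln Z\leq\E\ln f(F^*)-\frac{\Delta(F^*)}r+\E\ln g(D^*)-\frac{\Delta(D^*)}r\leq\ln\|f\|_r+\ln\|g\|_r,$$
where the norms refer to the uniform probability measure. Note that $1/r\geq1-2p$. The first assertion follows by taking $f=1_\ma$ and $g=1_\mb$. The second follows by taking $f=1_\ma$ and $g(D)=\P(F'\in\ma\mid D)$, because $\|g\|_r\leq\|f\|_r$.
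\end{proof}

The second lemma gives a lower bound on the number of sets that (\ref{clique}) forces into $\md$, when many of the covers $C_F$ are close to one set.

\begin{lem}\label{shadow}
Suppose $m>2k$, $R\geq e^2$ and $K\subseteq[n]$. Let $\mb\subseteq\mf$ have density $\ve>0$, and assume $|C_F\bs K|\leq d$ for each $F\in\mb$. If $F$ is uniform in $\mb$ and, given $F$, the set $D$ is uniform in $\binom{J_F}{k}$, then
$$H(D)\geq\ln\binom mk-\frac p{1-2p}\left(\E|F\cap K|+2Rpd+\left(2Rp+\frac4{\ln R}\right)\ln\frac1\ve\right).$$
\end{lem}

\begin{proof}
Fix $i$ and condition on $f_{<i}$. Put $k_i=k-i+1$, $m_i=m-i+1$, $a=n_iu_i$ and $W=\{x\in V_i:a(x)>R\}$. Write $u_i(X)=\sum_{x\in X}u_i(x)$. On $W$ we have $\psi(a)\geq\frac12a\ln R$, so $u_i(W)\leq\frac2{\ln R}\langle\psi(a)\rangle$. On $V_i\bs W$ we have $(a-1)^2\leq2R\psi(a)$, since $\psi''\geq1/R$ on $(0,R]$.

A point $x\in V_i$ lies in $F$ with conditional probability $k_iu_i(x)\leq1$. Hence the conditional expectation of $u_i(F)$ is
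$$k_i\sum_{x\in V_i}u_i(x)^2=\frac{k_i}{n_i}+k_i\sum_{x\in V_i}\left(u_i(x)-\frac1{n_i}\right)^2\leq\frac{k_i}{m_i}+2Rp\langle\psi(a)\rangle+u_i(W).$$
Moreover, $u_i(C_F)\leq u_i(K)+Rd/n_i+u_i(W)$. Removing the conditioning, we obtain
$$\gamma_i=\frac k{m-k}\,\E\,u_i(J_F)\geq\frac k{m_i}-\frac{k\,e_i}{m-k},\qquad e_i:=\E\,u_i(K)+\frac{Rd}{n_i}+\left(2Rp+\frac4{\ln R}\right)\kappa_i.$$
The tangent of $-\ln(1-\gamma)$ at $k/m_i$ gives $-\ln(1-\gamma_i)\geq\ln\frac{m_i}{m_i-k}-\frac{p}{1-2p}e_i$. We have
$$\prod_{i=1}^k\frac{m_i}{m_i-k}=\frac{\binom mk}{\binom{m-k}k},\qquad\sum_{i=1}^k\E\,u_i(K)=\E|F\cap K|,\qquad\sum_{i=1}^k\frac1{n_i}\leq2p.$$
Since $H(D)=\ln\binom{m-k}k+I(F;D)$ and $\Delta(F)=\ln(1/\ve)$, the lemma follows from (\ref{chain}).
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec1}

We begin with the construction behind all of our large families. It resembles the tribes function of Ben-Or and Linial \cite{BL}.

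\begin{ex}\label{blocks}
For $B_1,\ldots,B_t\subseteq[n]$, let $\mt(B_1,\ldots,B_t)$ consist of the sets $F\in\binom{[n]}k$ which meet every $B_i$ and satisfy $|B_i\bs F|\leq s$ for at least one $i$. This family is $s$-star-complemented, since each $B_i\bs F$ covers the members disjoint from $F$.
\end{ex}

\begin{lem}\label{lower}
The following hold.
\begin{enumerate}[\normalfont(i)]
\item Fix $0<c<c_0$. If $s\to\infty$ and $s=o(k^2)$, then eventually $n_0(k,s)>s+ck\sqrt s$.
\item Fix $0<c<\frac1{2\ln2}$. If $k\to\infty$ and $s\geq ck^2$, then eventually $n_0(k,s)>s+ck^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $m=\lfloor ck\sqrt s\rfloor$ and $\lambda=c^{-2}>\lambda_0$. Then $p\to0$, $p^2s\to\lambda$ and $s=o(m)$, so $\delta=e^{-(1+o(1))ps}$. Fix $y$ with $\ln3<y<z_0\lambda$, and put $a=\lceil y/p\rceil$. Take pairwise disjoint sets $B_1,B_2,B_3$ of size $s+a$, and let $\mf=\mt(B_1,B_2,B_3)$.

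At most $3\binom{m-a}k\leq3e^{-y}\binom mk$ sets miss some $B_i$. Every other member of $\md$ has fewer than $3a$ points in $B_1\cup B_2\cup B_3$. By (\ref{mgf}) with $e^t=y/\lambda$, such sets have density at most $e^{-(3h(y/\lambda)+o(1))ps}$. This is $o(\delta)$, because $h(y/\lambda)>1/3$. As $3e^{-y}<1$, eventually $|\md|<\binom{m-1}k$.

(ii) Let $m=\lfloor ck^2\rfloor\leq s$, and take disjoint sets $U_1,U_2\subseteq[n]$ of size $m-\lceil k/2\rceil$. Put $B_i=[n]\bs U_i$ and $\mf=\mt(B_1,B_2)$. Each $k$-set has at least $\lceil k/2\rceil$ points in some $B_i$, so $\md=\binom{U_1}k\cup\binom{U_2}k$. Thus $|\md|\leq2e^{-1/(2c)}\binom mk<\binom{m-1}k$ for large $k$.
\end{proof}

We turn to the upper bound. For $m>2k$, call an $s$-star-complemented family \textit{exceptional} if $|\md|\leq\binom{m-1}k$ and it is not a union of $s+1$ full stars. An exceptional family is \textit{critical} if no exceptional family has the same $k$ and $m$ and a smaller $s$. For $x\in[n]$, write
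$$\md(x)=\{D\in\md:x\in D\},\qquad\mb(x)=\{F\in\mf:x\in J_F\}.$$

\begin{lem}\label{critical}
If $\mf$ is critical, then the following hold.
\begin{enumerate}[\normalfont(i)]
\item $s\geq1$ and $ps>1-2p$.
\item $|\mb(x)|\geq\max\{1,|\md(x)|\}$ for each $x\in[n]$.
\item $p^2s\leq pk\left(e^{pk/(1-2p)}-1\right)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The Erd\H{o}s-Ko-Rado theorem, with its equality case, gives $s\geq1$. Theorem \ref{huang} then gives $m<(s+2)k$.

(ii) The family $\mf'=\{F\in\mf:x\in C_F\}$ is $(s-1)$-star-complemented on $[n]\bs\{x\}$, and its complement in $\binom{[n]\bs\{x\}}k$ is $(\md\bs\md(x))\cup\mb(x)$. Since $\mf'$ is not exceptional, this complement has at least $\binom{m-1}k\geq|\md|$ members. Hence $|\mb(x)|\geq|\md(x)|$. If $\mb(x)=\emptyset$, then $\md(x)=\emptyset$ and $\mf'$ is a union of $s$ full stars. In that case $\mf$ is a union of $s+1$ full stars, a contradiction.

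(iii) By (ii) and (\ref{clique}), we have $|\md(x)|\geq\binom{m-k-1}{k-1}\geq p\binom{m-k}k$ for every $x$. Summing over $x$ gives $n/m\leq\binom mk/\binom{m-k}k\leq e^{pk/(1-2p)}$. Finally, $p^2s=pk(n/m-1)$.
\end{proof}

From here to the end of Proposition \ref{structure}, we consider a sequence of critical families with
\begin{equation}\label{seq}
p\to0\qquad\textnormal{and}\qquad p^2s\to\lambda\in[0,\infty).
\end{equation}
Asymptotic notation refers to this sequence. We freely pass to subsequences and discard finitely many terms. In particular, $ps\geq1/2$, and so $n/(ks)=1/(ps)+1/k\leq3$. From
$$\delta=\prod_{i=0}^{k-1}\frac{m-i}{n-i},\qquad\frac\theta\delta=\prod_{i=0}^{k-1}\left(1-\frac{ks}{(m-i)(n-k-i)}\right),$$
we obtain
\begin{equation}\label{delta}
e^{-2ps}\leq\delta\leq e^{-1/3},\qquad e^{-O(p^2s)}\delta\leq\theta\leq\delta.
\end{equation}
Since $\mu(\md)\leq\delta$, it follows that $\mu(\mf)=\Omega(1)$.

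\begin{lem}\label{degree}
We have $\min_{x\in[n]}|\md(x)|=\Omega\left(p\binom mk\right)$.
\end{lem}

\begin{proof}
Fix $x$, put $\me=\bigcup_{F\in\mb(x)}\binom{J_F}k\subseteq\md$, and let $\me_0$ consist of the members of $\me$ avoiding $x$. Adding $x$ to a $(k-1)$-subset of a member of $\me_0$ produces a member of $\md(x)$. Since $|\me_0|\leq\binom{m-1}k$, Theorem \ref{kk} gives $|\md(x)|\geq\frac k{m-k}|\me_0|$. Together with $\me\bs\me_0\subseteq\md(x)$, this yields $|\md(x)|\geq p|\me|$.

Write $\mu(\mb(x))=\ve$ and $\mu(\me)=\xi\theta$. By Lemma \ref{critical} (ii), we have $\ve\geq p\xi\theta>0$. A uniform pair $(F,D)$ of disjoint sets lies in $\mb(x)\times\me$ with probability at least $\ve\theta$. Hence $\ve\theta\leq(\ve\xi\theta)^{1-2p}$ by Lemma \ref{hyper}, and so
$$\xi^{1-2p}\geq(\ve\theta)^{2p}\geq(p\xi\theta^2)^{2p}.$$
By (\ref{delta}), we get $\xi^{1-4p}\geq(p\theta^2)^{2p}=\Omega(1)$. Thus $|\me|=\Omega\left(\binom mk\right)$.
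\end{proof}

Next we show that the covers $C_F$ form clusters. The random partition in the proof is the coordinate sampling of Indyk and Motwani \cite{IM}.

\begin{lem}\label{cluster}
Let $\mb\subseteq\mf$ have density $\ve\geq e^{-O(1/p)}$. If $\lambda=0$, assume further that $\ve=\Omega(1)$. Then there exist an $s$-set $K$ and $\mb'\subseteq\mb$ such that $\mu(\mb')\geq p^3\ve$ and $\max_{F\in\mb'}|C_F\bs K|=o(s)$.
\end{lem}

\begin{proof}
Put $\tau=p^2s+p\ln(1/\ve)$. Then $\tau=O(1)$, and $\tau=o(1)$ if $\lambda=0$. Take $D,F,F'$ as in Lemma \ref{hyper}, and let $S$ be the event $F,F'\in\mb$. On $S$, define
$$d=|C_{F'}\bs C_F|,\qquad t=|C_F\cap F'|+|C_{F'}\cap F|.$$
The function $D\mapsto\P(F\in\mb,\ D\subseteq J_F\mid D)$ has mean $\ve\theta$ and vanishes outside $\md$. By the Cauchy-Schwarz inequality and (\ref{delta}),
\begin{equation}\label{cherry}
\P(S,\ D\subseteq J_F\cap J_{F'})\geq\ve^2\theta^2/\delta\geq e^{-O(\tau)}\ve^2\delta.
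\end{equation}

Given $F$ and $F'$, the set $D$ is a uniform $k$-subset of $[n]\bs(F\cup F')$. To lie in $J_F\cap J_{F'}$, it must avoid a fixed set of at least $s+d-t$ of these points. The probability of this is at most $\binom{m-d+t}k/\binom nk\leq\delta e^{2pt-pd}$. Hence (\ref{cherry}) implies $\E[e^{2pt-pd}1_S]\geq e^{-O(\tau)}\ve^2$.

By the Cauchy-Schwarz inequality and (\ref{mgf}), applied to $F'$ given $F$ and $D$, we have
$$\E[e^t1_S]\leq\E\left[e^{2|C_F\cap F'|}1_{F\in\mb}\right]\leq e^{7ps}.$$
Put $T=14ps+4\ln(1/\ve)+p^{-1/2}$. The outcomes with $t>T$ contribute at most $e^{7ps-T/2}=o(\ve^2)$ to $\E[e^{2pt-pd}1_S]$. Since $pT=O(\tau)+o(1)$, we conclude that $\E[e^{-pd}1_S]\geq(e^{-O(\tau)}-o(1))\ve^2$. On the other hand, $\P(S)\leq e^{4\tau}\ve^2$ by Lemma \ref{hyper}. For fixed $\rho>0$, it follows that
$$\P(S,\ d\leq\rho s)\geq\left(e^{-O(\tau)}-e^{4\tau-\rho ps}-o(1)\right)\ve^2.$$
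If $\lambda>0$, then $ps\to\infty$, and the bracket is eventually at least a positive constant independent of $\rho$. If $\lambda=0$, the bracket is at least $1-e^{-\rho/2}-o(1)$. In both cases we can let $\rho\to0$ so slowly that $\rho\geq\sqrt p$ and
\begin{equation}\label{near}
\P(S,\ d\leq\rho s)\geq\rho^2\ve^2.
\end{equation}

Form a random set $X\subseteq[n]$ by including each point independently with probability $1/(4\rho s)$. Partition $\mb$ according to $C_F\cap X$, and let $\alpha_1,\alpha_2,\ldots$ be the densities of the classes. Two members with $|C_{F'}\bs C_F|=d$ lie in the same class with probability $(1-\frac1{4\rho s})^{2d}$, which is at least $1/2$ when $d\leq\rho s$. Put $Q=\ve^{-2}\,\E\sum_j\alpha_j^2$. By (\ref{near}), Lemma \ref{hyper} and Jensen's inequality,
$$\frac{\rho^2\ve^2}2\leq\E\sum_j\alpha_j^{2-4p}\leq\ve^{2-4p}Q^{1-4p}.$$
Hence $Q=\Omega(\rho^4)$. Now $Q$ is the probability that two \textit{independent} uniform members $G,G'$ of $\mb$ lie in the same class. Therefore
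$$\P\left(|C_{G'}\bs C_G|\leq\sqrt\rho\,s\right)\geq Q-e^{-1/(2\sqrt\rho)}\geq\rho^6\geq p^3,$$
and we may take $K=C_G$ for a suitable $G$.
\end{proof}

The following lemma assigns a part of $\md$ to each cluster, and shows that no single part is almost all of $\md$.

\begin{lem}\label{share}
Fix $N\geq1$, with $N=1$ if $\lambda=0$. Let $K_1,\ldots,K_N$ be $s$-sets with $|K_i\bs K_j|=\Omega(s)$ for $i\neq j$, and let $0<\rho=o(1)$. Define the pairwise disjoint families
$$\md_i=\left\{D\in\md:|D\cap K_i|\leq\sqrt\rho\,ps,\ \textnormal{and }|D\cap K_j|>\sqrt\rho\,ps\textnormal{ for all }j\neq i\right\}.$$
The following hold for each $i\in[N]$.
\begin{enumerate}[\normalfont(i)]
\item Fix $y>0$. If the members $F\in\mf$ with $|C_F\bs K_i|\leq\rho s$ and $|F\cap K_i|\leq y/p$ have density at least $e^{-O(1/p)}$, then $|\md_i|\geq(e^{-y}-o(1))\binom mk$.
\item $\limsup|\md_i|/\binom mk<1$.
\end{enumerate}
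\end{lem}

\begin{proof}
(i) Let $\mb$ be the family of these members, and take $F$ and $D$ as in Lemma \ref{shadow}. Choose $R\to\infty$ with $R\rho\to0$ and $Rp\to0$. That lemma, with $K=K_i$ and $d=\rho s$, gives
\begin{equation}\label{HD}
H(D)\geq\ln\binom mk-y-o(1).
\end{equation}

We claim that $\eta:=\P(D\notin\md_i)=o(1)$. Since $|J_F\cap K_i|\leq|K_i\bs C_F|\leq\rho s$, we have $\E|D\cap K_i|\leq2\rho ps$. So $|D\cap K_i|\leq\sqrt\rho\,ps$ with probability $1-o(1)$. Now let $j\neq i$. Then $\lambda>0$, so $ps\to\infty$ and $1/p=o(s)$. By (\ref{mgf}), for fixed $\zeta>0$,
$$\P(|F\cap K_j|>\zeta s)\leq e^{2ps-\zeta s}/\mu(\mb)=o(1).$$
Thus, with probability $1-o(1)$, we have $|J_F\cap K_j|\geq|K_j\bs K_i|-\rho s-|F\cap K_j|=\Omega(s)$. For such $F$, the hypergeometric variable $|D\cap K_j|$ has mean $\Omega(ps)$ and variance at most its mean. Chebyshev's inequality proves the claim.

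Since $D\in\md$ and $|\md|\leq\binom mk$, we have $H(D)\leq o(1)+(1-\eta)\ln|\md_i|+\eta\ln\binom mk$. Comparing this with (\ref{HD}) gives (i).

(ii) Otherwise $|\md\bs\md_i|=o\left(\binom mk\right)$ along a subsequence. Choose $L\to\infty$ with $L|\md\bs\md_i|=o\left(\binom mk\right)$. Use $z\leq Lps+e^{z-Lps}$ for the members of $\md\bs\md_i$. By (\ref{mgf}) and (\ref{delta}),
\begin{align*}
\sum_{x\in K_i}|\md(x)|=\sum_{D\in\md}|D\cap K_i|&\leq\sqrt\rho\,ps|\md_i|+Lps|\md\bs\md_i|+\binom nke^{(2-L)ps}\\
&\leq\left(o(ps)+e^{(4-L)ps}\right)\binom mk.
\end{align*}
As $ps\geq1/2$, some $x\in K_i$ has $|\md(x)|=o\left(p\binom mk\right)$. This contradicts Lemma \ref{degree}.
\end{proof}

\begin{prop}\label{structure}
For a sequence of critical families satisfying \textnormal{(\ref{seq})}, we have $\lambda>0$. Moreover, along a subsequence there exist a fixed $N\geq1$, fixed numbers $w_1,\ldots,w_N\in[0,1)$ with $\sum_iw_i\leq1$, and $s$-sets $K_1,\ldots,K_N$ with the following property. For any fixed $y_1,\ldots,y_N$ with $0<y_i<\ln(1/w_i)$, the family
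$$\ml=\left\{F\in\binom{[n]}k:|F\cap K_i|\leq y_i/p\ \textnormal{ for all }i\in[N]\right\}$$
has at most $(1+o(1))\binom mk$ members. Here $\ln(1/0)=\infty$.
\end{prop}

\begin{proof}
By (\ref{mgf}), for each $s$-set $K$ and fixed $y>0$,
\begin{equation}\label{tail}
\mu\left(\{F:|F\cap K|>y/p\}\right)\leq e^{-(y-2\lambda-o(1))/p}.
\end{equation}
Suppose $\lambda=0$. Lemma \ref{cluster} with $\mb=\mf$ gives an $s$-set $K_1$ and $\rho=o(1)$ such that the members with $|C_F\bs K_1|\leq\rho s$ have density $\Omega(p^3)$. By (\ref{tail}), Lemma \ref{share} (i) applies for every fixed $y>0$. This contradicts Lemma \ref{share} (ii). Hence $\lambda>0$.

Put $A=2\lambda+1$, so that $e^{-A/p}=o(\delta)$ by (\ref{delta}). Call an integer $N\geq0$ \textit{feasible} if, along some subsequence, there exist $0<\rho=o(1)$ and $s$-sets $K_1,\ldots,K_N$ with $|K_i\bs K_j|=\Omega(s)$ for $i\neq j$, such that each family
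$$\mf_i(\rho)=\{F\in\mf:|C_F\bs K_i|\leq\rho s\}$$
has density at least $e^{-(A+1)/p}$. Clearly $0$ is feasible. By (\ref{tail}) and Lemma \ref{share} (i) with $y=2\lambda+A+2$, each feasible $N$ satisfies $Ne^{-y}\leq1$. Take the largest feasible $N$, together with its subsequence and its sets $K_i$.

For each fixed $\zeta>0$, the family $\mf\bs\bigcup_i\mf_i(\zeta)$ eventually has density less than $e^{-A/p}$. Otherwise Lemma \ref{cluster} applies to it along a subsequence. It gives a set $K_{N+1}$ with $|K_{N+1}\bs K_i|\geq(\zeta-o(1))s$ for all $i\leq N$, and since $p^3\geq e^{-1/p}$, the number $N+1$ is feasible, a contradiction. We may therefore choose a new $\rho>0$, tending to $0$ slowly, such that
$$\mu\Big(\mf\bs\bigcup_{i=1}^N\mf_i(\rho)\Big)<e^{-A/p}.$$
In particular, $N\geq1$.

Define $\md_i$ as in Lemma \ref{share} with this $\rho$, and pass to a subsequence on which $|\md_i|/\binom mk\to w_i$ for each $i$. Then $\sum_iw_i\leq1$, and $w_i<1$ by Lemma \ref{share} (ii). Since $e^{-y_i}>w_i$, Lemma \ref{share} (i) shows that eventually $\mu(\ml\cap\mf_i(\rho))<e^{-A/p}$. Consequently,
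$$\mu(\ml)\leq\mu(\md)+(N+1)e^{-A/p}\leq(1+o(1))\delta.\qedhere$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
If no constant $C_2$ works, then there is a sequence of exceptional families with $p\min\{\sqrt s,k\}\to0$. Replace each by a critical family with the same $k$ and $m$. This does not increase $s$, so still $p\to0$ and $\min\{p\sqrt s,pk\}\to0$. Lemma \ref{critical} (iii) now gives $p^2s\to0$, contrary to Proposition \ref{structure}.

If no constant $C_1$ works, then $(n_0(k,s)-s)/(k\min\{\sqrt s,k\})\to0$ along some sequence. Since $n_0(k,s)-s\geq2k$, both $k$ and $s$ tend to infinity. Along a subsequence, either $s=o(k^2)$ or $s=\Omega(k^2)$. Both cases contradict Lemma \ref{lower}.
\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sec2}

The lower bounds are contained in Lemma \ref{lower}. For the upper bounds, we show that the family $\ml$ in Proposition \ref{structure} would be too large.

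\begin{proof}[\bf Proof of Theorem \ref{main2}]
(i) Suppose for contradiction that, for some $c>c_0$, there is a sequence of exceptional families with $s\to\infty$, $s=o(k^2)$ and $m\geq ck\sqrt s$. Then $p\to0$. Pass to critical families with the same $k$ and $m$. We still have $s=o(k^2)$, and we may assume $p^2s\to\lambda\leq c^{-2}<\lambda_0$. Take $w_i$, $K_i$, $y_i$ and $\ml$ as in Proposition \ref{structure}. Since $\lambda>0$, we have $ps\to\infty$ and $s/m=ps/k\to0$. Hence $\delta=e^{-(1+o(1))ps}$.

Fix $\eta>0$. Let $X\subseteq[n]$ contain each point independently with probability $q=(1+\eta)k/n$. Then $q\to0$ and $qs=(1+\eta+o(1))ps\to\infty$. The usual estimate for the lower tail of a binomial distribution gives
$$\P(|X\cap K_i|\leq y_i/p)=\exp\left(-\left(h\left(\frac{y_i}{(1+\eta)\lambda}\right)+o(1)\right)qs\right).$$
These $N$ events are decreasing. By Harris' inequality \cite{Harris}, the probability of their intersection is at least the product of their probabilities. Given $|X|=\ell$ with $\ell\geq k$, the intersection has probability at most $\mu(\ml)$. Moreover, $\P(|X|<k)\leq e^{-\Omega(k)}=o(\delta)$ by Chernoff's bound. So the product is at most $(1+o(1))\delta$, which means that
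$$(1+\eta)\sum_{i=1}^Nh\left(\frac{y_i}{(1+\eta)\lambda}\right)\geq1.$$
Letting $\eta\to0$ and $y_i\to\ln(1/w_i)$, we obtain $\sum_ih(\ln(1/w_i)/\lambda)\geq1$. Recall that $w_i<1$ and that $h$ is strictly decreasing on $[0,1]$. Each positive term of this sum therefore increases strictly when $\lambda$ is replaced by $\lambda_0$. Thus $\sum_ih(\ln(1/w_i)/\lambda_0)>1$, contrary to Lemma \ref{numeric}.

(ii) Suppose for contradiction that, for some $c>\frac1{2\ln2}$, there is a sequence of exceptional families with $k\to\infty$ and $m\geq ck^2$. Pass to critical families. Then $p\to0$, and we may assume $pk\to b\leq1/c<2\ln2$. By Lemma \ref{critical} (iii), we may also assume (\ref{seq}). Take $w_i$ and $K_i$ as in Proposition \ref{structure}. Since $\lambda>0$, Lemma \ref{critical} (iii) gives $b>0$, and $s/m\to\lambda/b>0$.

Put $\sigma_i=\max\{0,1-\ln(1/w_i)/b\}$, and let $\ell$ be the number of positive $\sigma_i$. We claim that $\sum_i\sigma_i<1$. For $\ell\leq1$, this follows from $w_i<1$. For $\ell\geq2$, the inequality of arithmetic and geometric means and $\ell\ln\ell\geq2(\ell-1)\ln2$ give
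$$\sum_{i=1}^N\sigma_i\leq\ell-\frac{\ell\ln\ell}b<1.$$

Fix $\sigma_i'>\sigma_i$ with $\sum_i\sigma_i'<1$, and then fix $y_i$ with $(1-\sigma_i')b<y_i<\ln(1/w_i)$. Eventually, every $k$-set with at least $\sigma_i'k$ points outside $K_i$ for each $i$ belongs to $\ml$.

Choose $k$ distinct points in order: first $\lceil\sigma_1'k\rceil$ points outside $K_1$, then $\lceil\sigma_2'k\rceil$ points outside $K_2$, and so on, with no restriction on the remaining $\Omega(k)$ points. The $j$th point can be chosen in at least $m-j+1$ ways, and in $n-j+1$ ways if it is unrestricted. Each set arises at most $k!$ times, so
$$|\ml|\geq\binom mk\left(\frac nm\right)^{\Omega(k)}.$$
The last factor tends to infinity. This contradicts Proposition \ref{structure}.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec3}

Here we choose the sets in Example \ref{blocks} at random.

\begin{proof}[\bf Proof of Theorem \ref{main3}]
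Let $(F,D)$ be a uniform pair of disjoint $k$-sets. By (\ref{clique}), we have $\theta\mu(\mf)\leq\P(D\in\md)=1-\mu(\mf)$. This is the lower bound.

For $0\leq a\leq k$, let $B$ be a uniformly random $(s+a)$-subset of $[n]$. For a fixed $k$-set $F$, put $\alpha_a=\P(F\cap B=\emptyset)$ and $\beta_a=\P(|F\cap B|=a)$. Then
$$\frac{\beta_a}{\alpha_a}=\frac{\binom{s+a}a\binom{m-a}{k-a}}{\binom{m-a}k}=\frac{\binom{s+a}a\binom{m-k-a}{k-a}}{\binom{m-k}k},\qquad\sum_{a=0}^k\frac{\beta_a}{\alpha_a}=\frac{\binom{n-k+1}k}{\binom{m-k}k}\geq\frac1\theta.$$
So there is an $a$ with $\alpha_a\leq(k+1)\theta\beta_a$. Put $t=\lceil\ln(1/\theta)/\beta_a\rceil\leq\ln(e/\theta)/\beta_a$, and let $B_1,\ldots,B_t$ be independent copies of $B$. A set $F$ lies outside $\mt(B_1,\ldots,B_t)$ only if it misses some $B_i$, or meets no $B_i$ in exactly $a$ points. This has probability at most
$$t\alpha_a+(1-\beta_a)^t\leq(k+1)\theta\ln\frac e\theta+\theta\leq(k+2)\theta\ln\frac e\theta.$$
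Some choice of $B_1,\ldots,B_t$ therefore gives the upper bound.
\end{proof}

\section{An inequality concerning the function $h$}\label{ineq}

The following lemma shows that three equal parts are optimal in the proof of Theorem \ref{main2} (i).

\begin{lem}\label{numeric}
Let $\varphi(w)=h(\ln(1/w)/\lambda_0)$ for $0\leq w\leq1$. If $w_1,\ldots,w_N\geq0$ and $\sum_iw_i\leq1$, then $\sum_i\varphi(w_i)\leq1$.
\end{lem}

\begin{proof}
From $h(0.304)>1/3>h(0.305)$, we get $0.304<z_0<0.305$ and $3.6<\lambda_0<3.615$. Since $h$ is non-increasing,
\begin{equation}\label{values}
\varphi(\tfrac15)<h(0.445)<0.195,\quad\varphi(\tfrac14)<h(0.383)<0.25,\quad\varphi(\tfrac45)<h(0.06)<0.772.
\end{equation}
The function $\varphi$ is continuous on $[0,1]$, continuously differentiable on $[0,1)$, and zero on $[0,e^{-\lambda_0}]$. For $e^{-\lambda_0}<w<1$ and $z=\ln(1/w)/\lambda_0$, we have
$$\varphi'(w)=\frac{\ln(1/z)}{\lambda_0w},\qquad\varphi''(w)=\frac{1-\lambda_0z\ln(1/z)}{\lambda_0^2w^2z}.$$
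The function $z\ln(1/z)$ is concave. If $1/5\leq w\leq1/2$, then $0.19\leq z\leq0.45$, and so $z\ln(1/z)>0.3>1/\lambda_0$. Hence there exist $a<1/5$ and $b>1/2$ such that $\varphi$ is convex on $[0,a]$, concave on $[a,b]$ and convex on $[b,1]$.

We have $\varphi(1/3)=1/3$. The tangent at $1/3$ is $\beta w+\alpha$, where
$$\beta=\frac{2-3z_0}{\ln3}\in(0.98,1),\qquad\alpha=\frac{1-\beta}3>0.$$
We claim that
\begin{equation}\label{major}
\varphi(w)\leq\begin{cases}\beta w&\textnormal{if }0\leq w\leq1/5,\\ \beta w+\alpha&\textnormal{if }1/5<w\leq4/5,\\ \beta w+3\alpha&\textnormal{if }4/5<w\leq1.\end{cases}
\end{equation}
On $[a,1/5]$ we have $\varphi'\geq\beta$, and $\varphi(1/5)<\beta/5$ by (\ref{values}). This gives the first bound on $[a,1/5]$, and convexity extends it to $[0,a]$. By concavity, $\varphi(w)\leq\beta w+\alpha$ on $[a,b]$. The other two bounds now follow from convexity on $[b,1]$, together with $\varphi(4/5)<4\beta/5$ and $\varphi(1)=\beta+3\alpha$.

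If some $w_i$ exceeds $4/5$, then all the others are less than $1/5$. In this case, and also when at most three $w_i$ exceed $1/5$, (\ref{major}) gives $\sum_i\varphi(w_i)\leq\beta+3\alpha=1$.

In the remaining case exactly four $w_i$ exceed $1/5$, and each of them is less than $2/5$. Bound these four terms by the tangent at $1/4$, whose slope $\beta'$ is at least $\beta$, and bound the other terms by (\ref{major}). By (\ref{values}),
$$\sum_{i=1}^N\varphi(w_i)\leq4\varphi(\tfrac14)+\beta'\Big(\sum_{i=1}^Nw_i-1\Big)<1.\qedhere$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} M. Ben-Or and N. Linial, Collective coin flipping, in: Randomness and Computation (S. Micali, ed.), Academic Press, 1990, 91--115.

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities, Geom. Funct. Anal. 19 (2009) 373--405.

\bibitem{Erdos} P. Erd\H{o}s, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 8 (1965) 93--95.

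\bibitem{EKR} P. Erd\H{o}s, C. Ko and R. Rado, Intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 12 (1961) 313--320.

\bibitem{Frankl} P. Frankl, Improved bounds for Erd\H{o}s' matching conjecture, J. Combin. Theory Ser. A 120 (2013) 1068--1072.

\bibitem{GLPPS} D. Gerbner, N. Lemons, C. Palmer, B. Patk\'os and V. Sz\'ecsi, Almost intersecting families of sets, SIAM J. Discrete Math. 26 (2012) 1657--1669.

\bibitem{Harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960) 13--20.

\bibitem{HM} A. J. W. Hilton and E. C. Milner, Some intersection theorems for systems of finite sets, Quart. J. Math. Oxford Ser. (2) 18 (1967) 369--384.

\bibitem{Huang} Y. Huang, Star-complemented families: From local covers to unions of stars, arXiv:2612.24373, 2026.

\bibitem{IM} P. Indyk and R. Motwani, Approximate nearest neighbors: towards removing the curse of dimensionality, in: Proc. 30th ACM Symposium on Theory of Computing, 1998, 604--613.

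\bibitem{Lovasz} L. Lov\'asz, Combinatorial Problems and Exercises, North-Holland, Amsterdam, 1979.

\end{thebibliography}

\end{document}
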